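\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,fullpage,hyperref}

\title{A short proof of the characterisation of\\ equivariant factorization homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ga}{\Gamma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Disk}{\mathbf{Disk}}
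\newcommand{\Mfld}{\mathbf{Mfld}}
\newcommand{\Spaces}{\mathbf{Spaces}}
\newcommand{\Emb}{\mathrm{Emb}^{\ga}}
\newcommand{\EEmb}{\mathbb{E}\mathrm{mb}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\begin{abstract}
We reprove Weelinck's theorem that equivariant factorization homology of global quotient orbifolds satisfies $\otimes$-excision and is characterised by it.
Equivariant Morse theory is replaced by an elementary argument that cuts along spheres and hyperplanes.
Excision is read off from an open cover of a space of embeddings, without configuration spaces.
The proof applies to every target with sifted colimits that are preserved by the tensor product.
\end{abstract}

\maketitle
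\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{W}, which characterises equivariant factorization homology by axioms in the style of Eilenberg and Steenrod.

Factorization homology is Lurie's topological counterpart \cite[\S5.5]{HA} of the chiral homology of Beilinson and Drinfeld.
Its axiomatic characterisation is due to Ayala and Francis \cite{AF}, who extended it to stratified spaces together with Tanaka \cite{AFT}.
Weelinck \cite{W} treated manifolds with a finite group action, and Horev \cite{Horev} proved a genuine equivariant version.
In \cite{AF,W,Horev} uniqueness is obtained by induction over handle decompositions, which in the equivariant case come from the Morse theory of Wasserman \cite{Wasserman}.
We show that tubular neighbourhoods suffice.

\subsection{Main results}

Fix a finite group $\ga$, a Lie subgroup $G\subset GL(n)$, and a representation $\rho:\ga\to GL(n)$ whose image normalises $G$.
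We write $\Orb=\ga^\rho\Orb^G_n$ for the symmetric monoidal $\infty$-category of $(\rho,G)$-framed global quotients, and $i:\Disk\to\Orb$ for the inclusion of the finite disjoint unions of local models.
The definitions are recalled in Section \ref{sec:orb}. We abbreviate $[M/\ga]$ to $M$.

\begin{conv}
Throughout, $\cC$ is a symmetric monoidal $\infty$-category that admits sifted colimits, and $\otimes$ preserves them in each variable.
\end{conv}

The $\otimes$-cocomplete targets of \cite{W} are of this kind. Indeed, a functor out of a cocomplete $\infty$-category that preserves filtered colimits and geometric realisations preserves sifted colimits \cite[Cor.~5.5.8.17]{HTT}.

A \emph{$\Disk$-algebra} is a symmetric monoidal functor $A:\Disk\to\cC$.
\emph{Equivariant factorization homology} $A\mapsto\int_{-}A$ is the left adjoint of the restriction $i^*:\Fun^\otimes(\Orb,\cC)\to\Fun^\otimes(\Disk,\cC)$.

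\begin{thm}\label{thm:excision}
The left adjoint exists, and $\int_MA\simeq\colim_{D\in\Disk_{/M}}A(D)$.
For every equivariant collar-gluing $M=M_-\cup_{M_0}M_+$ the canonical map
\[ \int_{M_-}A\ \underset{\int_{M_0}A}{\bigotimes}\ \int_{M_+}A\ \longrightarrow\ \int_MA \]
is an equivalence. So is $\colim_j\int_{M_j}A\to\int_MA$, whenever $M$ is the union of invariant open subsets $M_1\subset M_2\subset\cdots$.
\end{thm}

Let $\cH(\Orb,\cC)\subset\Fun^\otimes(\Orb,\cC)$ be the full subcategory of \emph{homology theories}: the functors with the last two properties, $\otimes$-excision and preservation of increasing unions.

\begin{thm}\label{thm:class}
Factorization homology and restriction are inverse equivalences
\[ \int:\Fun^\otimes(\Disk,\cC)\rightleftarrows\cH(\Orb,\cC):i^*. \]
In particular $H(M)\simeq\int_Mi^*H$ for every homology theory $H$.
\end{thm}

For $\otimes$-cocomplete $\cC$ these statements comprise Theorems 4.26 and 4.33 of \cite{W}. Our weaker hypothesis on $\cC$ is the one anticipated in \cite[Rmk.~4.18]{W}.

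\subsection{The proof and its predecessors}

By a \emph{resolution} of $M$ we mean either the bar construction of a collar-gluing or an increasing union. Both theorems follow formally from two facts.
\begin{enumerate}
\item[(A)] The presheaf of embeddings of disks into $M$ is the colimit of the corresponding presheaves along any resolution (Proposition \ref{prop:descent}).
\item[(B)] The disks generate $\Orb$ under disjoint unions and resolutions (Corollary \ref{cor:induction}).
\end{enumerate}

The main novelty is the proof of (B).
It passes from convex sets to open subsets of a representation to manifolds, as in the classical proofs of Poincar\'e duality (see \cite[\S V.9]{Bredon93}).
The classical argument does not apply as it stands, because $\otimes$-excision says nothing about a general union of two open sets.
Instead we delete submanifolds, using induction on the dimension to control their collars.
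Deleting spheres cuts a manifold into open subsets of charts, and deleting hyperplanes cuts a finite union of cubes into convex pieces.
Treating the tubular neighbourhood of a closed stratum as a collar-gluing is an idea familiar from \cite{AFTlocal}.
No Morse functions, triangulations or transversality are needed.

For (A) the ideas are largely known, and our contribution is a shorter route.
The reduction of excision to spaces of embeddings goes back to Francis \cite{Francis}, and is also used in \cite{W} and by Krannich and Kupers \cite{KK}.
Lemma \ref{lem:weiss} is an equivariant form of descent for Weiss covers; compare \cite[\S5.5.2]{HA}, \cite{BW} and \cite[Lemma 5.9]{KK2}.
Resolving a manifold by walls is a standard device in the study of bordism categories \cite{GRW,KK}.
We apply descent directly to spaces of embeddings, and compare the poset of walls with $\Delta^{\op}$ by a cone argument.
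This replaces the configuration space model, the rectification and the bisimplicial coend of \cite{W}. It also avoids the localisation and pushforward theorems of \cite{AFT}.

From \cite{W} we take only definitions.
Apart from general category theory, we quote the equivariant tubular neighbourhood theorem, the equivariant covering homotopy theorem and Lurie's Seifert--van Kampen theorem. Each is stated where it is used.

\subsection{Organisation}

Section \ref{sec:orb} recalls the definitions and disposes of the framings.
Section \ref{sec:cells} proves (B).
Section \ref{sec:fh} proves (A) and deduces the two theorems.

\section{Global quotient orbifolds}\label{sec:orb}

In this section we set up $\Orb$ and its resolutions. Two lemmas will allow all later geometry to be done without framings.

\begin{conv}
Manifolds are smooth, Hausdorff, second countable, of pure dimension and without boundary.
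A \emph{$\ga$-manifold} carries a smooth action, which need not be faithful, and $\ga$ acts trivially on intervals.
Embeddings and diffeomorphisms of $\ga$-manifolds are smooth and equivariant, and $\Emb(L,M)$ has the weak $C^\infty$-topology.
Other mapping spaces consist of continuous maps, with the compact-open topology; requiring smoothness would not change their weak homotopy types.
Colimits are $\infty$-categorical.
\end{conv}

\subsection{Framed embeddings}

A \emph{global quotient} is a $\ga$-manifold in which no $g\neq1$ fixes a component pointwise.
Invariant open subsets inherit this property, since $g$ is an isometry for an invariant metric and is therefore determined on a component by its germ at one point.

\begin{defn}\label{def:structure}
A \emph{$(\rho,G)$-structure} on an $n$-dimensional global quotient $M$ is a principal $G$-subbundle $P_M$ of the frame bundle $\Fr(M)$ which, on an invariant neighbourhood of each orbit, has a section $s$ with
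\begin{equation}\label{eq:section}
g_*s(y)=s(gy)\rho(g)\qquad\text{for all }g\in\ga.
\end{equation}
\end{defn}

The maps $p\mapsto g_*(p)\rho(g)^{-1}$ then make $P_M$ a $\ga\ltimes G$-space, and the sections $s$ are the local trivialisations of \cite[\S2.2]{W}.

Let $\Bun(L,M)$ be the space of $\ga\times GL(n)$-maps $\Fr(L)\to\Fr(M)$, and let $\Bun_G(L,M)$ be the space of $\ga\ltimes G$-maps $P_L\to P_M$.
The covering homotopy theorem \cite[\S I.8]{tD} says that a numerable equivariant principal bundle over $X\times[0,1]$ is pulled back from $X$. Hence both spaces are Serre fibrations over $\Map^\ga(L,M)$.
The space $\EEmb(L,M)$ of \emph{framed embeddings} is the homotopy pullback of
\[ \Emb(L,M)\xrightarrow{\ e\mapsto e_*\ }\Bun(L,M)\longleftarrow\Bun_G(L,M). \]
As in \cite{W}, it is modelled by triples $(e,\gamma,r)$ in which $r\in\Bun_G(L,M)$ and $\gamma$ is a path from $e_*$ to $r$ covering $e$. Triples are composed pointwise.

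This defines $\Orb$, which is symmetric monoidal under disjoint union.
If $I\le\ga$ and $\rho|_I$ is faithful, the \emph{local model} $\DD_I$ is $\ga/I\times\R^n\cong\ga\times_I\R^n$ with the structure given by the standard frame.
The full subcategory $\Disk$ consists of the objects equivalent to finite disjoint unions of local models.

\begin{nota}
$\Mfld$ is the $\infty$-category of $n$-dimensional $\ga$-manifolds and embeddings.
\end{nota}

\begin{lem}\label{lem:forget}
For every morphism $M'\to M$ and every object $L$ of $\Orb$, the square
\[
\begin{tikzcd}
\EEmb(L,M')\arrow[r]\arrow[d]&\EEmb(L,M)\arrow[d]\\
\Emb(L,M')\arrow[r]&\Emb(L,M)
\end{tikzcd}
\]
is homotopy cartesian. Consequently $\Orb\to\Mfld$ reflects equivalences, and $\Orb_{/M}\to\Mfld_{/M}$ is an equivalence.
\end{lem}

\begin{proof}
Composition with $(e,\gamma,r):M'\to M$ is the map between the homotopy pullbacks of the rows of
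\[
\begin{tikzcd}
\Emb(L,M')\arrow[r]\arrow[d,"e"]&\Bun(L,M')\arrow[d,"r"]&\Bun_G(L,M')\arrow[l]\arrow[d,"r"]\\
\Emb(L,M)\arrow[r]&\Bun(L,M)&\Bun_G(L,M),\arrow[l]
\end{tikzcd}
\]
where the left square commutes up to the homotopy $\gamma$.
As $r$ is bijective on fibres, both maps labelled $r$ are base changes of $\Map^\ga(L,M')\to\Map^\ga(L,M)$ along Serre fibrations.
So the right square is homotopy cartesian, which gives the first assertion.
It follows that $\Orb\to\Mfld$ reflects equivalences, by the Yoneda lemma, and that it is fully faithful on slices.
It is essentially surjective on slices because $(\rho,G)$-structures pull back along embeddings.
\end{proof}

\subsection{Cells}

\begin{defn}
A \emph{cell} is a $\ga$-manifold diffeomorphic to $\ga\times_IC$, where $I\le\ga$ and $C$ is a nonempty, convex, $I$-invariant open subset of an orthogonal $I$-representation $V$.
\end{defn}

\begin{nota}
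For $t\ge0$ put $\psi_t(v)=v/\sqrt{1+t|v|^2}$.
These are equivariant self-embeddings of $V$ that move points radially inwards and have derivative $1$ at the origin. We have $\psi_0=\mathrm{id}$, and for $t>0$ the image of $\psi_t$ is the open ball of radius $t^{-1/2}$.
\end{nota}

\begin{lem}\label{lem:cell}
An object of $\Orb$ whose underlying $\ga$-manifold is a cell is equivalent to a local model.
\end{lem}

\begin{proof}
Let the object be $M=\ga\times_IC$.
The barycentre of an $I$-orbit is a fixed point of $C$, and we translate it to the origin.
Choose a ball $B=\psi_t(V)\subset C$ on which there is a section $s$ satisfying \eqref{eq:section}.
All $\psi_\tau$ preserve $B$ and $C$, so $\psi_t:C\to B$ is an isotopy inverse of the inclusion.

By \eqref{eq:section} the frame $s(0):\R^n\to V$ is an isomorphism of $I$-representations. In particular $\rho|_I$ is faithful, as $M$ is a global quotient.
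The diffeomorphism $e=\psi_t\circ s(0):\R^n\to B$ thus induces an equivalence $\DD_I\to M$ in $\Mfld$.
By Lemma \ref{lem:forget} it remains to frame it.

Let $\sigma$ be the standard frame on $\R^n$, and define $a:\R^n\to GL(n)$ by $e_*\sigma(v)=s(e(v))a(v)$.
Then $a(0)=1$, and \eqref{eq:section} gives $a(\rho(g)v)=\rho(g)a(v)\rho(g)^{-1}$ for $g\in I$.
Hence
\[ \gamma_\tau(\sigma(v))=s(e(v))\,a((1-\tau)v),\qquad 0\le\tau\le1, \]
defines a path of $I$-equivariant bundle maps from $e_*$ to a map that preserves the $G$-structures. Extend it $\ga$-equivariantly.
\end{proof}

\subsection{Collar-gluings and resolutions}\label{subsec:bar}

\begin{defn}
A \emph{collar-gluing} of a $\ga$-manifold $M$ is an invariant smooth surjection $f:M\to[-1,1]$ together with an equivariant trivialisation $f^{-1}(-1,1)\cong N\times(-1,1)$. We put
\[ M_-=f^{-1}[-1,1),\qquad M_0=f^{-1}(-1,1),\qquad M_+=f^{-1}(-1,1]. \]
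\end{defn}

We spell out the coherences of the associated bar construction.
Let $\cJ$ be the $\infty$-category whose objects are the sets $J_T=[-1,1]\setminus T$, for finite $T\subset(-1,1)$.
Its morphisms are the increasing smooth embeddings that equal the identity near $\pm1$; in a family we require this on a common neighbourhood.

A morphism $\phi:J_T\to J_{T'}$ determines an order-preserving map $\alpha:T'\to T$ by the rule
\[ x<\alpha(t')\iff\phi(x)<t'\qquad\text{for all }x\in J_T. \]
The map $\alpha$ is locally constant in $\phi$, and the embeddings with a given $\alpha$ form a nonempty convex set.
So $J_T\mapsto T$ is an equivalence $\cJ\simeq\Delta_+^{\op}$, where $\Delta_+$ is the category of finite linearly ordered sets. The terminal object is $J_\emptyset$.

A collar-gluing of $M\in\Orb$ gives a functor $J\mapsto f^{-1}(J)$ from $\cJ$ to $\Mfld_{/M}$: let $\phi$ act by $\mathrm{id}_N\times\phi$ on the collar and by the identity on $f^{-1}(\pm1)$.
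By Lemma \ref{lem:forget} it lifts essentially uniquely to $\Orb_{/M}$. This is an augmented simplicial object $B_\bullet\to M$.
The preimages of the components of $J_T$ include into $M_-$, $M_0$ or $M_+$ by isotopy equivalences, so
\begin{equation}\label{eq:bar}
B_p\simeq M_-\amalg M_0^{\amalg p}\amalg M_+.
\end{equation}
The face maps merge neighbouring summands, and the degeneracies insert $\emptyset\to M_0$.
For a symmetric monoidal functor $H$, the diagram $H(B_\bullet)\to H(M)$ is thus the augmented two-sided bar construction of \cite[\S4.3]{W}.
By definition, $H$ satisfies \emph{$\otimes$-excision} if this is always a colimit diagram.

\begin{defn}
A \emph{resolution} of $M\in\Orb$ is either the diagram $B_\bullet\to M$ of a collar-gluing, or a sequence $M_1\subset M_2\subset\dots\subset M$ of invariant open subsets with union $M$. Its \emph{terms} are the $B_p$, respectively the $M_j$.
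\end{defn}

A homology theory is therefore a symmetric monoidal functor that takes resolutions to colimit diagrams.

\section{Building global quotients from cells}\label{sec:cells}

This section proves (B). The geometric statement involves no framings.

\begin{thm}\label{thm:cells}
Let $\cK$ be a class of $d$-dimensional $\ga$-manifolds, closed under diffeomorphism, such that
\begin{enumerate}
\item[(a)] $\cK$ contains $\emptyset$ and all $d$-dimensional cells;
\item[(b)] $\cK$ is closed under finite disjoint unions;
\item[(c)] if $X$ has a collar-gluing with $X_-,X_0,X_+\in\cK$, then $X\in\cK$;
\item[(d)] if $X$ is the union of an increasing sequence of invariant open subsets in $\cK$, then $X\in\cK$.
\end{enumerate}
Then $\cK$ contains every $d$-dimensional $\ga$-manifold.
\end{thm}

We first record the form in which the theorem will be used.

\begin{cor}\label{cor:induction}
Let $\cP$ be a class of objects of $\Orb$ that contains $\Disk$ and is closed under equivalences and finite disjoint unions. Suppose that $M\in\cP$ whenever $M$ has a resolution with all terms in $\cP$. Then $\cP$ contains every object.
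\end{cor}

\begin{proof}
Let $\cK$ consist of the $n$-dimensional $\ga$-manifolds $X$ such that every object of $\Orb$ with underlying $\ga$-manifold $X$ lies in $\cP$.
Condition (a) is Lemma \ref{lem:cell}. Conditions (b)--(d) hold because structures restrict to invariant open subsets; for (c) use \eqref{eq:bar}.
\end{proof}

The equivariant tubular neighbourhood theorem \cite[Th.~VI.2.2]{Bredon72} says that a closed invariant submanifold $Z\subset X$ has an invariant open neighbourhood diffeomorphic, relative to $Z$, to its normal bundle $\nu_Z$.
Here and below \emph{closed} means closed as a subset.
When $Z$ is an orbit, this provides a chart $\ga\times_IV$ with $V$ an orthogonal $I$-representation.

\begin{lem}\label{lem:tube}
If $Z\subset X$ is a nonempty closed invariant submanifold of positive codimension, then $X$ has a collar-gluing with
\[ X_-\cong\nu_Z,\qquad X_0\cong S(\nu_Z)\times\R,\qquad X_+=X\setminus Z, \]
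where $S(\nu_Z)$ is the sphere bundle.
\end{lem}

\begin{proof}
Identify $\nu_Z$ with a neighbourhood of $Z$, and choose a smaller neighbourhood $O$ whose closure in $X$ lies in $\nu_Z$.
Scale an invariant fibre metric by an invariant function on $Z$ so that the closed unit disc bundle lies in $O$. The disc bundle is then closed in $X$.
Take a smooth $\beta:[0,\infty)\to[-1,1]$ with $\beta(0)=-1$, with $\beta'>0$ on $(0,1)$, and with $\beta=1$ on $[1,\infty)$.
Put $f(v)=\beta(|v|^2)$ on $\nu_Z$ and $f=1$ elsewhere. The collar is trivialised by $v\mapsto(v/|v|,f(v))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
We use induction on $d$.
If $d=0$, then every $X$ is a countable union of orbits, and orbits are cells.

Let $d>0$. The class of $(d-1)$-dimensional $\ga$-manifolds $N$ with $N\times\R\in\cK$ satisfies (a)--(d), since multiplication by $\R$ preserves cells, collar-gluings and unions. By induction,
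\begin{equation}\label{eq:cylinder}
N\times\R\in\cK\quad\text{for every $(d-1)$-dimensional $\ga$-manifold }N.
\end{equation}
Together with Lemma \ref{lem:tube} and (c), this gives the following rule for a closed invariant submanifold $Z\subset X$ of positive codimension:
\begin{equation}\label{eq:delete}
\nu_Z\in\cK\ \text{ and }\ X\setminus Z\in\cK\quad\Longrightarrow\quad X\in\cK.
\end{equation}

\smallskip
\emph{Claim 1: If $I\le\ga$ and $W$ is an $I$-invariant open subset of a $d$-dimensional orthogonal $I$-representation $V$, then $\ga\times_IW\in\cK$.}

The set $W$ is a countable union of open cubes. So by (d) we may assume that it is the union of finitely many open cubes, permuted by $I$.
The hyperplanes spanned by their facets partition $V$ into finitely many \emph{faces}: two points belong to the same face if, for each hyperplane, they both lie on it or both lie strictly on the same side.
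A face is convex and open in its affine span, and its closure is obtained by adding faces of smaller dimension.
The group $I$ permutes the faces, and $W$ is a union of faces.

Let $W_k$ be the union of the faces in $W$ of dimension at least $k$. It is open and invariant, and $W_0=W$.
We show $\ga\times_IW_k\in\cK$ by descending induction on $k$.
The components of $W_d$ are convex, so $\ga\times_IW_d$ is a finite disjoint union of cells.

For $k<d$, the set $Z=W_k\setminus W_{k+1}$ is a closed submanifold of $W_k$ whose components are $k$-dimensional faces $F$.
Let $F^\perp\subset V$ be the linear subspace orthogonal to $F$.
Addition identifies the normal bundle $F\times F^\perp$ with the convex open set $F+F^\perp\subset V$, equivariantly for the stabiliser of $F$.
So the normal bundle of $\ga\times_IZ$ is a finite disjoint union of cells, and \eqref{eq:delete} completes the induction.

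\smallskip
\emph{Claim 2: Every $d$-dimensional $\ga$-manifold $X$ lies in $\cK$.}

Cover $X$ by subsets $O_1,O_2,\dots$, each of the form $\ga\times_I\{|v|<1\}$ in some chart $\ga\times_IV$.
By (d) it suffices to show that every invariant open $U\subset O_1\cup\dots\cup O_m$ lies in $\cK$. We use induction on $m$, the case $m=0$ being trivial.

The set $Z=U\cap\partial O_m$ is a closed invariant hypersurface in $U$. Its normal bundle is $Z\times\R$, which lies in $\cK$ by \eqref{eq:cylinder}. Moreover
\[ U\setminus Z=(U\cap O_m)\amalg(U\setminus\overline{O}_m). \]
The first summand lies in $\cK$ by Claim 1. The second is contained in $O_1\cup\dots\cup O_{m-1}$, so lies in $\cK$ by induction.
Now (b) and \eqref{eq:delete} give $U\in\cK$.
\end{proof}

\section{Equivariant factorization homology}\label{sec:fh}

We now prove (A), and combine it with Corollary \ref{cor:induction} to obtain the main theorems.

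\begin{nota}
For $M\in\Orb$ let $E_M$ be the presheaf $\EEmb(-,M)$ on $\Disk$.
For any functor $A$ on $\Disk$ let $i_!A(M)=\colim_{D\in\Disk_{/M}}A(D)$ be its pointwise left Kan extension, when these colimits exist.
\end{nota}

We will use Quillen's Theorem A in the form \cite[Th.~4.1.3.1]{HTT}: a functor $K\to L$ is cofinal if and only if $K\times_LL_{l/}$ is weakly contractible for all $l\in L$.

\subsection{The proof of excision}

\begin{prop}\label{prop:descent}
The functor $M\mapsto E_M$ takes resolutions to colimit diagrams. So does $i_!A$, for every functor $A$ on $\Disk$ for which it exists.
\end{prop}

The topological input is the Seifert--van Kampen theorem \cite[Th.~A.3.1]{HA}.
Let $p\mapsto X_p$ be an order-preserving map from a poset to the open subsets of a space $X$. If $\{p:x\in X_p\}$ is weakly contractible for each $x\in X$, the theorem says that $\hocolim_pX_p\to X$ is a weak equivalence.

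\begin{lem}\label{lem:weiss}
Let $p\mapsto U_p$ be an order-preserving map from a poset to the invariant open subsets of $M\in\Orb$. If $\{p:S\subset U_p\}$ is weakly contractible for each finite $S\subset M$, then $\colim_pE_{U_p}\to E_M$ is an equivalence.
\end{lem}

\begin{proof}
Evaluate on a finite disjoint union $D$ of local models.
Colimits of spaces are stable under base change, so by Lemma \ref{lem:forget} it suffices to show that $\hocolim_p\Emb(D,U_p)\to\Emb(D,M)$ is a weak equivalence.

Let $c\subset D$ be the finite set of origins of the components. The sets
\[ X_p=\{e\in\Emb(D,M):e(c)\subset U_p\} \]
are open, and the Seifert--van Kampen theorem gives $\hocolim_pX_p\simeq\Emb(D,M)$.

It remains to see that the inclusion $\Emb(D,U_p)\subset X_p$ is a weak equivalence.
Using a $\rho$-invariant inner product, let $\psi_t$ act on each component of $D$.
Precomposition with $\psi_t$ preserves both spaces and is the identity for $t=0$.
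A compact family in $X_p$ maps a common neighbourhood of $c$ into $U_p$, so it is carried into $\Emb(D,U_p)$ for large $t$.
Hence every map from a disc to $X_p$ with boundary in $\Emb(D,U_p)$ is homotopic, as a map of pairs, to one into $\Emb(D,U_p)$.
\end{proof}

\begin{lem}\label{lem:walls}
Let $P$ be the poset of nonempty finite subsets of $(-1,1)$ under reverse inclusion. The functor $P\to\Delta^{\op}$ that regards such a subset as an ordered set is cofinal.
\end{lem}

\begin{proof}
Fix $[p]\in\Delta$. By Theorem A we must show that the nonempty poset $Q$ of pairs $(T,\alpha)$, with $T\in P$ and $\alpha:T\to[p]$ order-preserving, is weakly contractible. The order on $Q$ is given by restriction.

Given a finite subposet $Q_0\subset Q$, choose $t\in(-1,1)$ to the left of every $T$ that occurs in $Q_0$. Extend each $\alpha$ by $t\mapsto0$. The natural zigzag
\[ (T,\alpha)\longleftarrow(T\cup\{t\},\alpha)\longrightarrow(\{t\},0) \]
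shows that $Q_0\to Q$ is null-homotopic. Every map from a sphere to the nerve of $Q$ factors through the nerve of such a $Q_0$, so $Q$ is weakly contractible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
For an increasing union, Lemma \ref{lem:weiss} applies at once.

For a collar-gluing $f$, put $U_T=f^{-1}(J_T)$ for $T\in P$.
By construction, $T\mapsto U_T$ is the restriction of $B_\bullet$ along $P\to\Delta^{\op}$, as a diagram in $\Orb_{/M}$.
For finite $S\subset M$, we have $S\subset U_T$ exactly when $T\cap f(S)=\emptyset$.
Such $T$ exist and are closed under finite unions, so they form a cofiltered, hence weakly contractible, poset.
Lemmas \ref{lem:walls} and \ref{lem:weiss} now give
\[ \colim_{\Delta^{\op}}E_{B_\bullet}\simeq\colim_{T\in P}E_{U_T}\simeq E_M. \]

The second assertion follows from the first. For every object $x$ of the target there is an equivalence
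\[ \Map(i_!A(M),x)\simeq\Map\big(E_M,\Map(A(-),x)\big), \]
natural in $M$, and the right side takes colimits of the presheaves $E_M$ to limits.
\end{proof}

\subsection{Existence of the invariants}

It remains to make $i_!A$ symmetric monoidal. We use the following purely categorical result of Ayala, Francis and Tanaka \cite[Lemma 2.16]{AFT}. We state it for a fully faithful functor, where their condition on units is automatic.

\begin{prop}\label{prop:aft}
Let $\iota:\mathcal B\to\mathcal M$ be a fully faithful symmetric monoidal functor, with $\mathcal B$ small and $\mathcal M$ locally small.
Suppose that every $\mathcal B_{/M}$ is sifted and that every $\mathcal B_{/M}\times\mathcal B_{/M'}\to\mathcal B_{/M\otimes M'}$ is cofinal.
Then $\iota^*:\Fun^\otimes(\mathcal M,\cC)\to\Fun^\otimes(\mathcal B,\cC)$ has a left adjoint, given on underlying functors by pointwise left Kan extension.
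\end{prop}

Recall that an $\infty$-category is \emph{sifted} if it is nonempty and its diagonal is cofinal. Sifted colimits of spaces commute with finite products, and $\Delta^{\op}$ and $\N$ are sifted \cite[\S5.5.8]{HTT}.

\begin{lem}\label{lem:sifted}
For all $M,M'\in\Orb$, the functor $\Disk_{/M}\times\Disk_{/M'}\to\Disk_{/M\amalg M'}$ is an equivalence, and $\Disk_{/M}$ is sifted.
\end{lem}

\begin{proof}
The group $\ga$ permutes the components of a local model transitively, so each local model in $M\amalg M'$ lies in one summand. Objects and morphisms of $\Disk_{/M\amalg M'}$ split accordingly, which proves the first assertion.

Next we claim that $\Disk_{/M}$ is sifted if and only if
\begin{equation}\label{eq:product}
i_!(A\times A')(M)\longrightarrow i_!A(M)\times i_!A'(M)
\end{equation}
is an equivalence for all functors $A,A':\Disk\to\Spaces$. Necessity was recalled above.
For sufficiency take $A=\EEmb(D_1,-)$ and $A'=\EEmb(D_2,-)$, with $D_1,D_2\in\Disk$.
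The target of \eqref{eq:product} is then $\EEmb(D_1,M)\times\EEmb(D_2,M)$, and the fibre over $(e_1,e_2)$ is
\[ \colim_{D\in\Disk_{/M}}\Map_{/M}(D_1,D)\times\Map_{/M}(D_2,D). \]
This is the classifying space of the $\infty$-category of objects of $\Disk_{/M}$ equipped with maps from $e_1$ and $e_2$.
If all these fibres are contractible, the diagonal is cofinal by Theorem A. As $\Disk_{/M}$ contains $\emptyset\to M$, the claim follows.

Now apply Corollary \ref{cor:induction} to the class of $M$ for which $\Disk_{/M}$ is sifted.
It contains $\Disk$, since then the slice has a terminal object.
It is closed under disjoint unions, since a product of two sifted $\infty$-categories is sifted.
Finally, both sides of \eqref{eq:product} take resolutions to colimit diagrams, by Proposition \ref{prop:descent} and because $\Delta^{\op}$ and $\N$ are sifted. So \eqref{eq:product} is an equivalence for $M$ once it is so for the terms of a resolution of $M$.
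\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excision}]
By Lemma \ref{lem:sifted} and Proposition \ref{prop:aft}, the left adjoint exists and the underlying functor of $\int_{-}A$ is $i_!A$.
By Proposition \ref{prop:descent} it takes resolutions to colimit diagrams.
\end{proof}

\subsection{The characterisation}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By Theorem \ref{thm:excision} the adjunction $\int\dashv i^*$ restricts to $\cH(\Orb,\cC)$. Its unit is an equivalence because $i$ is fully faithful.

Let $H$ be a homology theory, and let $\cP$ be the class of $M$ for which the counit $\int_Mi^*H\to H(M)$ is an equivalence.
It contains $\Disk$ by the triangle identity.
It is closed under disjoint unions because the counit is symmetric monoidal.
Both functors take resolutions to colimit diagrams, so $\cP$ contains $M$ whenever it contains the terms of a resolution of $M$.
By Corollary \ref{cor:induction}, the counit is an equivalence on every object.
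\end{proof}

\begin{rmk}
Preservation of increasing unions is part of the definition of a homology theory in \cite[\S4.4]{W}, although it is suppressed in the introduction there. It cannot be dropped.
For trivial $\ga$ and $\cC$ the chain complexes over a field under $\oplus$, the functor $M\mapsto\prod_{\N}C_*(M)$ satisfies excision by the Mayer--Vietoris theorem. It does not preserve the exhaustion of $\N\times\R^n$ by finite unions of components, so it is not a factorization homology.
Unlike an induction over handles, our argument uses this axiom for compact $M$ as well.
\end{rmk}

\end{document}
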